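\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Exponentially accurate evaluation of the intersection of invariant manifolds for the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intersection angle of the separatrices of the standard map is obtained with exponentially small relative error. Its asymptotic series is proved to diverge, and the growth of the coefficients is determined exactly. The homoclinic invariants of the two primary orbits are obtained with relative error $e^{-(2\pi^2-\eta)/h}$, where $h$ is the characteristic exponent of the fixed point and $\eta>0$ is arbitrary. They contain a second exponential term, whose Stokes constant is proved to be positive.
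\end{abstract}

\section{Introduction}

The stable and unstable manifolds of a hyperbolic fixed point govern the motion near a resonance. For the pendulum they coincide. For the standard map with parameter $K=4\sinh^2(h/2)$ they cross at an angle $\theta$ which is smaller than every power of $h$:
\begin{equation}\label{known}
\theta\sim\frac{\pi}{h^2}\,e^{-\pi^2/h}\sum_{k\ge0}\theta_kh^{2k},\qquad \theta_0=\Theta_1=1118.8277\ldots
\end{equation}
This expansion is due to Lazutkin and his coworkers \cite{LST,GLS} and was proved by Gelfreich \cite{G}. Konishi \cite{K} confirmed its leading term by multiprecision computation, together with the analogous law for a double-well map.

Formula \eqref{known} bounds the relative error only by powers of $h$. It does not tell whether the series converges, or how accurately the series determines $\theta$. Moreover, there are two primary homoclinic orbits. Their homoclinic invariants $\omega_\pm$ have opposite expansions to all orders, so such formulas cannot detect a difference between $|\omega_+|$ and $|\omega_-|$.

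We have three aims. We prove (i) that a suitable truncation of \eqref{known} has relative error $O(e^{-(\pi^2-\eta)/h})$ for every $\eta>0$, (ii) that the series diverges, with
\[
\theta_k\sim-\frac{\Theta_1^2}{2\pi^5}\,\frac{(2k+2)!}{\pi^{4k}}\qquad(k\to\infty),
\]
and (iii) that $\omega_\pm$ are given up to $O(e^{-(3\pi^2-\eta)/h})$ by two Gevrey-1 series, one for each exponential order. In particular
\[
\omega_++\omega_-=\frac{8\pi\Theta_2}{h^2}\,e^{-2\pi^2/h}\,\bigl(1+O(h^2)\bigr),\qquad\Theta_2>0 .
\]

The earlier work closest to these questions is numerical. Vecheslavov and Chirikov \cite{VC} measured the angle to high relative accuracy. Delshams and Ram\'{\i}rez-Ros \cite{DR} found a Gevrey-1 series with Borel radius $2\pi^2$ for perturbed McMillan maps. Gelfreich and Sim\'o \cite{GS} tested the Gevrey-1 property and the Borel singularities for generalized standard and H\'enon maps; as we recall, they also examined the sum of the two invariants. On the rigorous side, Gevrey and resurgence properties are known for the formal separatrix of the discretized pendulum \cite{Se} and for inner equations \cite{GSa}. Asymptotic formulas for the splitting have been extended to other maps in \cite{MSS,BGM}. To our knowledge none of these papers proves (i), (ii) or (iii). From Lazutkin's method we take the inner scaling and the use of a discrete Wronskian. We do not match inner and outer solutions, but solve a single integral equation for the difference of the two manifolds.

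Section 2 fixes the notation and section 3 develops the method. The theorems are stated and proved in section 4 and discussed in section 5.

\section{Model}

We write the standard map as
\[
(q,p)\mapsto(q',p'),\qquad p'=p+K\sin q,\qquad q'=q+p' .
\]
Our $q$ and $p$ are those of \cite{K} multiplied by $2\pi$, which does not change angles. The unstable manifold of $(0,0)$ is the curve $(u(t),u(t)-u(t-h))$, where
\begin{equation}\label{eq}
u(t+h)-2u(t)+u(t-h)=K\sin u(t)
\end{equation}
and $u(t)=g(e^t)$ with an odd entire function $g=\sum g_kz^k$. The coefficients obey
\begin{equation}\label{rec}
d_kg_k=K\,[z^k](\sin g-g),\qquad d_k=2\cosh kh-2\cosh h .
\end{equation}
The choice of $g_1>0$ only shifts $t$. In the same way the solution $v(t)=2\pi-u(-t)$ of \eqref{eq} describes the stable manifold of $(2\pi,0)$.

The primary homoclinic points are the first intersections of the unstable manifold with the lines $q=\pi$ and $2q-p=2\pi$. They are given by the smallest roots $s_\pm$ of
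\[
u(s_+)=\pi,\qquad u(s_-+h/2)+u(s_--h/2)=2\pi .
\]
The homoclinic invariant $\omega_\pm$ is the determinant of the unstable and stable tangent vectors at these points, both curves being parametrized by $t$. It is constant along the orbit.

The angle $\theta$ is taken at the point on $q=\pi$. Differentiating \eqref{eq} shows that the two slopes there add up to $K$. Their difference is $\chi=\omega_+/u'(s_+)^2$, so
\begin{equation}\label{angle}
\tan\theta=\frac{4\chi}{4+K^2-\chi^2}.
\end{equation}

\section{Method of calculation}

On the imaginary axis $t=i(\pi/2-ha)$, the function $(v-u)/2$ falls from $2\pi$ to $0$ in a layer $a=O(1)$. We solve an equation for its profile $\delta(a)$, recover $u$ from $\delta$, and express $\omega_\pm$ as integrals which are cubic in the tail of $\delta$.

Fix a small $\eta>0$ and put
\[
\beta=2\pi-\eta,\qquad\beta'=2\pi-4\eta,\qquad\sigma=e^{-\pi^2/h},\qquad T(x)=\sin x-x\cos x .
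\]
Constants $C$ may depend on $\eta$. For real $h\to0$ we write $f\lesssim x$, or $f=\cO(x)$, if $|f|\le Ce^{c\eta/h}x$ with $c$ independent of $\eta$. This notation absorbs all powers of $h$.

We use the kernel $B(s)=s/(e^{2\pi s}-1)$. It is holomorphic for $|\Im s|<1$ and satisfies
\[
B(s)-B(-s)=-s,\qquad\int_{\mathbb R} e^{\xi s}B(s)\,ds=\frac1{4\sin^2(\xi/2)}\quad(0<\Re\xi<2\pi).
\]
Let $P$ be odd with $P=O(e^{-\beta|a|})$, and put $\delta=B*P$ and $\rho=-\delta'/2\pi$. Then $\delta$ and its derivatives are $O(e^{-\beta\Re a})$ for $\Re a\ge0$, $|\Im a|\le3/4$. The function $\rho$ is even, and
\begin{equation}\label{laplace}
\int e^{\xi a}\rho\,da=\frac{\xi}{8\pi\sin^2(\xi/2)}\int e^{\xi a}P\,da\qquad(|\Re\xi|<\beta).
\end{equation}
If $\int aP\,da=2\pi$, then $\delta(a)+\delta(-a)=2\pi$ and $\int\rho\,da=1$. To a profile $\delta$ we associate
\[
\cE(a)=\exp\Bigl(-2\int\log|a-b|\,\rho(b)\,db\Bigr).
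\]

\subsection{the profile for $h=0$}

\begin{lemma}\label{inner}
There is a real profile $\delta_0$ such that
\[
\delta_0=B*P_0,\qquad P_0=2\cE_0\sin\delta_0,\qquad\int aP_0\,da=2\pi,\qquad\rho_0>0 .
\]
The functions $\rho_0,P_0$ are $O(e^{-\beta|a|})$ for every $\beta<2\pi$, and
\begin{equation}\label{Theta}
\Theta_n:=8\pi n^2\int_{\mathbb R}\cE_0\,T(\delta_0)\,e^{2\pi na}\,da>0\qquad(n=1,2).
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a sum of two independent logistic variables, scaled so that $\E e^{\xi L}=\kappa(\xi):=(\xi/2)^2/\sin^2(\xi/2)$. Its density is $B''>0$.

Let $x_i$ be independent with density $2(1-x)$ on $(0,1)$, and put $\lambda_i=x_i\prod_{j<i}(1-x_j)$. For a symmetric random variable $A$ of finite variance put $D=\sum\lambda_iA_i$, where the $A_i$ are independent copies of $A$, independent of the $x_i$. Then $D$ is the mean of a Dirichlet process of total mass $2$ \cite{Seth}. The Markov--Krein identity \cite{CR,VYT} states that
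\begin{equation}\label{MK}
\E(z-D)^{-2}=\Phi(z):=\exp\bigl(-2\,\E\log(z-A)\bigr)\qquad(\Im z>0).
\end{equation}
Since $\E\sum\lambda_i^2=1/3$, the map $A\mapsto L+D$ (independent sum) contracts the $L^2$ Wasserstein distance, as in \cite{R}. Its iterates starting from $0$ therefore converge to a symmetric fixed law.

For an iterate $A$, expand \eqref{MK} at infinity. Use $\E A^i\,\E A^j\le\E A^{i+j}$ for even $i,j$, and $\exp(2\sum_{j\ge2\text{ even}}z^{-j}/j)=(1-z^{-2})^{-1}$. This gives $(j+1)\E D^j\le\E A^j$, and so
\[
\E e^{\xi(L+D)}\le\frac{\kappa(\xi)}{\xi}\int_0^\xi\E e^{sA}\,ds .
\]
The derivative of $2\sin(\xi/2)\exp(1-\frac\xi2\cot\frac\xi2)$ is at least $1$ and satisfies this relation with equality. By induction it bounds $\E e^{\xi A}$ on $(0,2\pi)$ for all iterates, and hence for the fixed law. The fixed law thus has a density $\rho_0=\E B''(\cdot-D)>0$ with the stated decay. Put $\delta_0(a)=2\pi\int_a^\infty\rho_0$.

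For this law $\Phi$ is continuous in $\Im z\ge0$, and $|\Phi|\asymp(1+|z|)^{-2}$. Its boundary value is $\cE_0e^{-i\delta_0}$, with imaginary part $-P_0/2$. Poisson's formula gives
\begin{equation}\label{cauchy}
\Phi(z)=\frac1{2\pi}\int\frac{P_0(b)}{z-b}\,db .
\end{equation}
Comparing the expansions of \eqref{MK} and \eqref{cauchy} at $i\infty$, we find $\int a^{j+1}P_0\,da=2\pi(j+1)\E D^j$. Hence $\int aP_0\,da=2\pi$, and $\E e^{\xi A}=\kappa(\xi)\E e^{\xi D}$ equals the right side of \eqref{laplace} with $P=P_0$. So $\delta_0=B*P_0$.

The integrals \eqref{Theta} converge because $T(x)=O(x^3)$. Since $T(2\pi-x)=-T(x)-2\pi\cos x$, they equal
\[
2\int_0^\infty\cE_0T(\delta_0)\sinh(2\pi na)\,da-2\pi\int_0^\infty\cE_0\cos\delta_0\;e^{-2\pi na}\,da .
\]
On $(0,\infty)$ the profile decreases from $\pi$ to $0$, so the first term is positive. Cauchy's theorem gives $\int_{\mathbb R}\Phi=0$, and hence $\int_0^\infty\cE_0\cos\delta_0\,da=0$. This integrand changes sign once, from negative to positive. As $e^{-2\pi na}$ decreases, the second term is positive too.
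\end{proof}

\subsection{the profile for $h\ne0$, with a cutoff}

The function $\ell(x)=\log(\frac x2\cot\frac x2)$ is even and holomorphic in the plane cut along the real rays $|x|\ge\pi$. Let $\Omega$ be a compact neighbourhood of $0$ in the cut plane, symmetric and star-shaped about $0$. Let $R$ be large, and let $h$ be complex with $hR\in\Omega$. For $|a|\le R$ put
\[
\Lambda(a)=2\int_{|a-b|\le R}\ell(h(a-b))\rho(b)\,db,\qquad V_\pm=2\cE e^\Lambda\pm\frac{h^4}{8\cE e^\Lambda},
\]
and put $V_\pm=0$ for $|a|>R$. Thus $V_+=h^2\cosh I$ and $V_-=h^2\sinh I$ on $|a|\le R$, where $I=\log(4\cE/h^2)+\Lambda$. Our equation is
\begin{equation}\label{cut}
\delta=B*P,\qquad P=\gamma V_+\sin\delta,
\end{equation}
with the number $\gamma$ fixed by $\int aP\,da=2\pi$. For a solution we define
\[
F_n(h,R)=4\pi n^2\frac K{h^2}\int V_-\,T(\delta)\,e^{2\pi na}\,da\qquad(n=1,2).
\]
Let $X_\beta$ be the space of odd $C^1$ functions with finite norm $\|\phi\|_\beta=\sup e^{\beta|a|}(|\phi|+|\phi'|)$.

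\begin{lemma}\label{cutoff}
For $R\ge R_0(\Omega,\eta)$ and $hR\in\Omega$, equation \eqref{cut} has a unique solution $\delta(a;h,R)$ with $\delta-\delta_0$ in a fixed small ball of $X_\beta$. It is even and holomorphic in $h$, and real for real $h$. The quantities $\|\delta-\delta_0\|_\beta$, $\gamma-1$ and $\sup e^{\beta|a|}|P-P_0|$ are $O(R^{-2})$. If $R\le R'\le R+1$ and $hR'\in\Omega$, then
\begin{equation}\label{incr}
\|\delta(\cdot\,;h,R')-\delta(\cdot\,;h,R)\|_\eta+|F_n(h,R')-F_n(h,R)|\le Ce^{-\beta'R}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_0+\phi$, and write \eqref{cut} as $\phi=\Psi_{h,R}(\phi)$. Since $\int\phi'=0$, we have $|\int\log|a-b|\,\phi'(b)\,db|\le C\|\phi\|_\beta$. Hence $|\cE|\asymp(1+|a|)^{-2}$ on a small ball, and $\Psi_{h,R}$ is holomorphic there. For $|a|\le R$ we have $|\Lambda|\le C|h|^2(1+a^2)\le C$. It follows that $V_+-2\cE=O(R^{-2})$ on the whole line. Thus $\Psi_{h,R}-\Psi_{0,\infty}=O(R^{-2})$ on the ball, and by Cauchy's estimate the same holds for the derivative on a smaller ball. Also $\Psi_{0,\infty}(0)=0$.

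Let $\mathcal L=D\Psi_{0,\infty}(0)$. With $\dot\rho=-\phi'/2\pi$,
\[
\mathcal L\phi=B*\Bigl(\dot P-\frac{P_0}{2\pi}\int a\dot P\,da\Bigr),\qquad
\dot P=2\cE_0\cos\delta_0\;\phi-2P_0\int\log|a-b|\,\dot\rho(b)\,db .
\]
Here $|\dot P|\le C\|\phi\|_\beta\,e^{-\beta|a|}(1+|a|)^{-2}$. The same bound holds for $\mathcal L\phi$ and its first two derivatives, so $\mathcal L$ is compact.

Suppose that $\mathcal L\phi=\phi$ with a real $\phi\ne0$. Let $\mu=\int a^j\dot\rho\,da$ be the first nonzero moment of $\dot\rho$. It exists because $\dot\rho$ decays exponentially, and $j\ge2$. The function $-2\Phi(z)\int\log(z-b)\dot\rho(b)\,db$ is bounded for $\Im z\ge0$ and has imaginary part $-\dot P/2$ on the real line. At $i\infty$ it is asymptotic to $(2\mu/j)z^{-j-2}$. As in \eqref{cauchy}, the moments of $\dot P$ of order at most $j$ vanish, and $\int a^{j+1}\dot P\,da=4\pi\mu/j$. In particular $\phi=B*\dot P$. The coefficient of $\xi^j$ in \eqref{laplace} now gives $\mu=2\mu/(j(j+1))$, which is impossible.

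So $1-\mathcal L$ is invertible. For large $R$ the map $\phi\mapsto\phi-(1-\mathcal L)^{-1}(\phi-\Psi_{h,R}(\phi))$ is a contraction of a small ball. This proves everything except \eqref{incr}.

The same argument works in $X_\eta$. Keep the solution for $R$ fixed and change $R$ to $R'$ in the equation. Then $V_\pm$ change by $O(e^{-\beta(R-|a|)})$ on $|a|\le R'$. So $V_+\sin\delta$ changes by $O(e^{-\beta R})$ there and not at all elsewhere. By the contraction in $X_\eta$, the two solutions differ by $O(e^{-(2\pi-2\eta)R})$ in that space. The corresponding functions $V_-$ then differ by $O(e^{-(2\pi-2\eta)(R-|a|)})$. Insert these bounds in $F_n$, using
\[
T(\delta)=O(\min(1,e^{-3\beta a})),\qquad T'(\delta)=O(\min(1,e^{-2\beta a})).
\]
This gives \eqref{incr}.
\end{proof}

By dominated convergence, $F_n(0,R)\to\Theta_n$ as $R\to\infty$.

\subsection{construction of the unstable manifold}

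In this subsection and the next, $h>0$ is small and $R=(\pi-2\eta)/h$. Define
\[
\tilde g(z)=\int4\arctan(ze^{iha})\,\rho(a)\,da,\qquad
\tilde g_k=(-1)^{\frac{k-1}2}\frac4k\int\cos(kha)\rho(a)\,da\quad(k\text{ odd}).
\]
We have $\int|aP|\,da\le2\pi(1+Ch^2)$, because $aP_0\ge0$. So \eqref{laplace} gives
\begin{equation}\label{major}
|\tilde g_k|\le(1+Ch^2)\frac4k\,\frac{(kh/2)^2}{\sinh^2(kh/2)} .
\end{equation}
In the norm $\|f\|=\sum|f_k|e^{3kh/4}$ this implies $\|\tilde g\|\le2\log(1/h)+C$.

At $z=e^{i(\pi/2-ha)}$ write $\tilde g=\pi-\tilde\delta(a)+i\tilde I(a)$. The boundary values of the arctangent give, with $a^*=\pi/h-a$,
\begin{equation}\label{images}
\begin{split}
\tilde\delta(a)&=\sum_{j\ge0}(-1)^j\bigl[\delta(a+j\pi/h)+\delta(a^*+j\pi/h)\bigr],\\
\tilde I(a)&=2\int\log\Bigl|\cot\frac{h(a-b)}2\Bigr|\rho(b)\,db=-\tilde I(a^*).
\end{split}
\end{equation}
The first identity extends analytically to $|\Im a|\le3/4$. Both $I$ and $\tilde I$ are $O(\log(1/h))$, and they differ only by an integral over $|a-b|>R$. Hence
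\begin{equation}\label{close}
\tilde I-I\lesssim\sigma^2e^{2\pi|a|}\quad(|a|\le R),\qquad
\tilde\delta-\delta\lesssim\sigma^2e^{2\pi|a|}\quad\Bigl(-R\le a\le\frac\pi{2h}\Bigr).
\end{equation}

\begin{lemma}\label{true}
The solution of \eqref{rec} with $g_1=\tilde g_1=4+O(h^2)$ satisfies $\|g-\tilde g\|\lesssim\sigma^2$.
\end{lemma}

\begin{proof}
For $0\le a\le\pi/h$ we have $\delta(a)\delta(a^*)\lesssim\sigma^2$, and so $\sin\tilde\delta(a)=\sin\delta(a)+\sin\delta(a^*)+\cO(\sigma^2)$. By \eqref{close}, and because $\delta\lesssim\sigma^2$ for $a>R$,
\[
\gamma h^2\cosh\tilde I(a)\,\sin\tilde\delta(a)=P(a)+P(a^*)+\cO(\sigma^2).
\]
The left side is $\gamma h^2\Re\sin\tilde g$. Multiply by $\sin(kha)=\sin(kha^*)$, with $k$ odd, and integrate over $[0,\pi/2h]$. With \eqref{laplace} we get, uniformly in $k$,
\[
\gamma h^2[z^k]\sin\tilde g=(-1)^{\frac{k-1}2}\frac{4h}\pi\int_0^\infty P\sin(kha)\,da+\cO(\sigma^2)
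=4\sinh^2\frac{kh}2\;\tilde g_k+\cO(\sigma^2).
\]
The case $k=1$ shows that $\gamma h^2=K+\cO(\sigma^2)$. Hence $\tilde g$ satisfies \eqref{rec} with errors bounded by a number $r\lesssim\sigma^2$.

Let $w=g-\tilde g$, $\bar w=\sum|w_k|z^k$ and $\bar g=\sum|\tilde g_k|z^k$. Then $w_1=0$ and
\[
d_k|w_k|\le K[z^k]\bigl((e^{\bar g+\bar w}-1)\bar w\bigr)+r .
\]
The right side involves only $w_j$ with $j<k$. Put $S_n=\sum_{k\le n}|w_k|e^{3kh/4}$. Assume that $S_{n-1}\le1$, and truncate $\bar w$ at degree $n-1$. Then $K\|e^{\bar g+\bar w}\|\le C_1$. Fix $N_0\ge1$ with $2C_1e^{-N_0}\le1/2$.

By \eqref{major}, $e^{\bar g}$ is majorized by $((1+z)/(1-z))^{2+Ch^2}$. So $[z^j]e^{\bar g+\bar w}\le Cj$ for $1\le j\le N_0/h$. Since $K/d_k\le C/k^2$, we obtain
\[
S_k\le(1+C/k)S_{k-1}+Ch^{-2}r\qquad(k\le\min(n,N_0/h)).
\]
Thus $S_k\le h^{-C}r$ in this range. For $k>N_0/h$ we have $d_k\ge e^{kh}/2$. So if $n>N_0/h$, then
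\[
S_n\le h^{-C}r+\tfrac12S_{n-1}+Ch^{-2}r .
\]
In both cases $S_n\le h^{-C}r\le1$, uniformly in $n$, which closes the induction.
\end{proof}

From now on $u(t)=g(e^t)$ with this $g$. For $t<0$, Lemma \ref{true} gives
\[
u'(t)=2\int\frac{\rho(a)\,da}{\cosh(t+iha)}+\cO(\sigma^2e^t),
\]
and this formula may be differentiated once more. Split the integral at $|a|=R_1:=(\pi/2-2\eta)/h$. In the outer part, integrate by parts until only the logarithmic singularities of $\arctan e^{t+iha}$ remain. That part is then seen to be $\cO(\sigma e^t)$. Therefore
\begin{equation}\label{pend}
u^{(j)}(t)=(4\arctan e^t)^{(j)}+O(he^t)\qquad(t\le0,\ j=1,2).
\end{equation}
Using \eqref{incr} to lower the cutoff, we also get
\begin{equation}\label{G}
u'(0)=G(h,R_1)+\cO(\sigma),\qquad G(h,R):=2\int_{-R}^R\frac{\rho(a;h,R)}{\cos ha}\,da .
\end{equation}

\subsection{calculation of the homoclinic invariants}

\begin{lemma}\label{omega}
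We have $s_\pm\lesssim\sigma$, $u'(s_+)=u'(0)+\cO(\sigma)$, and
\[
\omega_\pm=\frac{4\pi}{h^2}\bigl(\pm\sigma F_1(h,R)+\sigma^2F_2(h,R)\bigr)+\cO(\sigma^3).
\]
\end{lemma}

\begin{proof}
\emph{Size of the splitting.} Put $\Delta=u-v$ and $m=(u+v)/2$. The functions $\Delta$ and $m'$ are even. By Lemma \ref{true} and \eqref{images}, for $|\Re t|\le3h/4$ and $|\Im t|\le\pi/2$,
\begin{equation}\label{Delta}
\Delta(t)=-2\delta\Bigl(\frac\pi{2h}+\frac{it}h\Bigr)-2\delta\Bigl(\frac\pi{2h}-\frac{it}h\Bigr)+\cO(\sigma^2).
\end{equation}
In the whole strip $|\Re t|\le3h/4$ the functions $u,v$ are $O(\log(1/h))$. Hence $\Delta\lesssim\sigma e^{2\pi|\Im t|/h}$ in that strip.

Equation \eqref{eq} carries this bound from the lines $\Re t=\pm h/2$ to the lines $\Re t=\pm3h/2$. Apply the maximum principle to $\Delta(t)e^{t^2/h^2}$ between the latter lines. It gives $\Delta\lesssim\sigma$ for $|\Re t|\le3h/2$, $|\Im t|\le h$. By Cauchy's estimate, on $[-5h/4,5h/4]$ each derivative of $\Delta$ is $\cO(\sigma)$ and each derivative of $u$ is $\cO(1)$.

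By \eqref{pend} and $u'(t)=u'(-t)+\Delta'(t)$, we have $u'\ge1$ on this interval and $u'>0$ to its left. At $s=0$ the equations for $s_\pm$ fail by $\Delta(0)/2$ and $\Delta(h/2)$. The first two assertions follow.

\emph{Removal of the shifts.} Put
\[
W(t)=\Delta(t+h)m'(t)-\Delta(t)m'(t+h).
\]
Let $\Delta_s,m_s,W_s$ be the functions formed from $u(t+s)$ in place of $u(t)$. If $\Delta_s(t)=\Delta_s(t+h)=0$, then $-W_s'(t)$ is the homoclinic invariant of the corresponding orbit. Thus $\omega_+=-W_{s_+}'(0)$ and $\omega_-=-W_{s_-}'(-h/2)$.

Now $\partial_s\Delta_s=2m_s'$ and $\partial_sm_s=\Delta_s'/2$, so
\[
2\,\partial_sW_s(t)=\Delta_s(t+h)\Delta_s''(t)-\Delta_s(t)\Delta_s''(t+h).
\]
For $s\lesssim\sigma$ and $-h\le t\le0$, this expression and its $t$-derivative are $\cO(\sigma^2)$. Therefore
\begin{equation}\label{W}
\omega_+=-W'(0)+\cO(\sigma^3),\qquad\omega_-=-W'(-h/2)+\cO(\sigma^3).
\end{equation}

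\emph{Integral formula.} A direct calculation from \eqref{eq} gives
\[
W(t)-W(t-h)=KU'(t),\qquad U=2\sin m\;T(\Delta/2).
\]
The function $U$ is odd, entire and $2\pi i$-periodic, so $U=\sum_{k\ge1}U_k(e^{kt}-e^{-kt})$. Solving for the nonconstant Fourier modes of $W$, we find
\[
W'(0)=K\sum_{k\ge1}k^2U_k\coth\frac{kh}2,\qquad W'(-h/2)=K\sum_{k\ge1}\frac{k^2U_k}{\sinh(kh/2)} .
\]
Put
\[
f(\varphi)=\sum_{k\ge1}U_k\sin k\varphi=\sinh(\Im u(i\varphi))\;T(\pi-\Re u(i\varphi)).
\]
The classical integrals
\[
\int_0^\infty\frac{1-\cos k\varphi}{\sinh^2(\pi\varphi/h)}\,d\varphi=\frac{h^2k}{2\pi}\coth\frac{kh}2-\frac h\pi,\qquad
\int_0^\infty\frac{\cos k\varphi\;d\varphi}{\cosh^2(\pi\varphi/h)}=\frac{h^2k}{2\pi\sinh(kh/2)}
\]
turn the two sums into
\begin{align*}
W'(0)&=\frac{2\pi K}{h^2}\int_0^\infty\frac{f'(0)-f'(\varphi)}{\sinh^2(\pi\varphi/h)}\,d\varphi+\frac{2K}hf'(0),\\
W'(-h/2)&=\frac{2\pi K}{h^2}\int_0^\infty\frac{f'(\varphi)\,d\varphi}{\cosh^2(\pi\varphi/h)} .
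\end{align*}

Since $T(x)=O(x^3)$, the function $f$ and its first three derivatives are $\lesssim\min(1,\sigma^3e^{6\pi\varphi/h})$. So the range $\varphi\le h$ and the terms with $f'(0)$ contribute $\cO(\sigma^3)$. For $\varphi\ge h$ the two kernels are $4e^{-2\pi\varphi/h}\pm8e^{-4\pi\varphi/h}+O(e^{-6\pi\varphi/h})$, and the remainder also contributes $\cO(\sigma^3)$. Integrating by parts, we obtain
\[
\omega_\pm=\frac{16\pi^2K}{h^3}(\pm J_1+4J_2)+\cO(\sigma^3),\qquad J_n=\int_0^\infty f(\varphi)e^{-2\pi n\varphi/h}\,d\varphi .
\]

Finally put $\varphi=\pi/2-ha$, so that $e^{-2\pi n\varphi/h}=\sigma^ne^{2\pi na}$. For $-R\le a\le\pi/2h$, Lemma \ref{true} and \eqref{close} give
\[
\bigl(f-h^{-2}V_-T(\delta)\bigr)e^{2\pi na}\lesssim\sigma^2e^{2\pi|a|}\min(1,e^{-4\pi a})\,e^{2\pi na}\lesssim\sigma^{3-n}.
\]
The range $a<-R$ for $fe^{2\pi na}$ and the range $a>\pi/2h$ for $V_-T(\delta)e^{2\pi na}$ also contribute $\cO(\sigma^{3-n})$. Hence $J_n=h^{-1}\sigma^n\int V_-T(\delta)e^{2\pi na}\,da+\cO(\sigma^3)$, which proves the lemma.
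\end{proof}

\subsection{the tail of the profile}

The growth of $\theta_k$ will come from the poles of $1/\cos ha$ in \eqref{G}. We therefore need $\rho$ at $a_0=\pi/2h$.

\begin{lemma}\label{tail}
Let $h\to0^+$ with $hR\in(\pi/2,\pi)$ fixed. Then
\[
\rho(a_0;h,R)=\Bigl(\frac{\Theta_1}{4\pi}+o(1)\Bigr)a_0^2\,e^{-2\pi a_0}.
\]
\end{lemma}

\begin{proof}
Put $y=e^{2\pi a}\delta$, $Q=e^{2\pi a}P$ and $M=\sup_{1\le a\le R}|y|/a^2$. Since $V_+=O((1+|a|)^{-2})$, we have $|Q|\le C(1+M)$ everywhere. Equation \eqref{cut} reads $y(a)=\int B(b-a)Q(b)\,db$. For real $s$ and complex $|\tau|\le3/4$,
\[
B(-s-\tau)=(s+\tau)1_{s>0}+O(e^{-\pi|s|}).
\]
With $Y(a)=\int_{-\infty}^a(a-b)Q(b)\,db$ it follows that
\begin{equation}\label{yY}
y(a+\tau)=Y(a)+\tau Y'(a)+O(1+M).
\end{equation}

Let $1\le a\le R$ and $x=ha$. Since $\rho$ is even, has integral $1$ and decays exponentially,
\[
I(a)=2\log\cot(x/2)+O(a^{-2}+e^{-\beta(R-a)}).
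\]
Also $\gamma=1+O(h^2)$ and $\sin\delta/\delta=1+O(e^{-\beta a})$. Together with \eqref{yY} and $Y''=Q$, this gives
\[
Y''=h^2\Bigl(\frac2{\sin^2x}-1\Bigr)Y+O\bigl((1+M)(a^{-2}+e^{-\beta(R-a)})\bigr).
\]
The homogeneous equation has the solutions
\[
\psi_1=\frac h{\sin x}\asymp\frac1a,\qquad\psi_2=\frac{3(x-\sin x\cos x)}{2h^2\sin x}\asymp a^2,
\]
with Wronskian $3$. Write $(Y,Y')=c_1(\psi_1,\psi_1')+c_2(\psi_2,\psi_2')$. For $1\le a_1\le a\le R$, variation of constants yields
\[
c_1(a)-c_1(a_1)=O((1+M)a^2),\qquad c_2(a)-c_2(a_1)=O((1+M)(a_1^{-2}+h)).
\]
Hence $M\le C(a_1)+C(1+M)(a_1^{-1}+h)$. Taking $a_1$ large shows that $M$ stays bounded as $h\to0$.

For each fixed $a_1$, the number $c_2(a_1)$ converges as $h\to0$, by Lemma \ref{cutoff}. Letting $a_1\to\infty$, we see that $c_2(a_0)$ has a limit $c_*$, which does not depend on $hR$. Thus
\[
Y(a_0)=(c_*+o(1))\frac{3\pi}{4h^2},\qquad Y'(a_0)=(c_*+o(1))\frac3h .
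\]
By \eqref{yY}, $\rho(a_0)=\sigma(y-y'/2\pi)(a_0)=(3c_*/\pi+o(1))\,a_0^2\sigma$.

To find $c_*$, take $hR=\pi-2\eta$. By \eqref{Delta} and \eqref{yY}, for $|t|\le3h/4$,
\[
\Delta(t)=-4\sigma\Bigl(Y(a_0)\cos\frac{2\pi t}h+\frac th\,Y'(a_0)\sin\frac{2\pi t}h+O(1)\Bigr).
\]
So $\Delta(h/2)=O(\sigma h^{-2})$ and $\Delta'(h/2)=(12\pi c_*+o(1))\sigma h^{-2}$. By \eqref{pend}, $m'(h/2)\to2$ and $m''(h/2)\to0$. Hence
\[
W'(-h/2)=2(\Delta'm'-\Delta m'')(h/2)=(48\pi c_*+o(1))\,\sigma h^{-2}.
\]
By \eqref{incr}, $F_1(h,R)\to\Theta_1$. Comparison with \eqref{W} and Lemma \ref{omega} gives $c_*=\Theta_1/12$.
\end{proof}

\section{Results}

We first convert the dependence on the cutoff into estimates for power series. The argument is a version of the standard link between exponentially small differences and Gevrey expansions.

\begin{lemma}\label{series}
Let $f(h,R)$, $R\ge R_0$, be uniformly bounded, even and holomorphic on $|h|\le c/R$. Suppose that $|f(h,R')-f(h,R)|\le Ce^{-\beta'R}$ for $R\le R'\le R+1$ and $|h|\le c/R'$. Then the limits $f_k=\lim_{R\to\infty}[h^{2k}]f(h,R)$ exist, and $|f_k|\le C(2k)!\,(\beta'c)^{-2k}$. For fixed $0<c'<c$, small $h>0$ and all $N\ge1$,
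\[
\Bigl|f(h,c'/h)-\sum_{k<N}f_kh^{2k}\Bigr|\le CN\Bigl((2N)!\Bigl(\frac h{\beta'c}\Bigr)^{2N}+e^{-\beta'c'/h}\Bigr).
\]
\end{lemma}

\begin{proof}
Take cutoffs $r_j=r_0+j$ with $r_0\in[R_0,R_0+1]$, one of which equals $c'/h$. By Cauchy's estimate, the coefficient of $h^{2k}$ in $D_j=f(\cdot,r_{j+1})-f(\cdot,r_j)$ is at most $Ce^{-\beta'r_j}(r_{j+1}/c)^{2k}$. The first assertions follow from
\[
\sum_je^{-\beta'r_j}r_{j+1}^{2k}\le C(2k)!\,\beta'^{-2k}.
\]
If $r_{j+1}\le c'/h$, the remainder of $D_j$ after $N$ terms is at most $Ce^{-\beta'r_j}(hr_{j+1}/c)^{2N}$. The same kind of bound holds for $f(\cdot,r_0)$. For the other $j$, the first $N$ terms of $D_j$ add up to at most $CNe^{-\beta'r_j}(1+(hr_{j+1}/c)^{2N})$. Now sum over $j$.
\end{proof}

We begin with the homoclinic invariants.

\begin{theorem}\label{T1}
There are real series $\sum_kF_{n,k}h^{2k}$, $n=1,2$, with $F_{n,0}=\Theta_n>0$ given by \eqref{Theta}, which have the following properties.
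\begin{enumerate}
\item[(a)] The Borel transforms $\sum_kF_{n,k}\zeta^{2k}/(2k)!$ converge for $|\zeta|<2\pi^2$ and extend holomorphically to the strip $|\Re\zeta|<2\pi^2$.
\item[(b)] Let $N=\lfloor\pi^2/h\rfloor$. For every $\eta>0$, as $h\to0^+$,
\[
\omega_\pm=\frac{4\pi}{h^2}\Bigl[\pm e^{-\pi^2/h}\sum_{k<N}F_{1,k}h^{2k}+e^{-2\pi^2/h}\sum_{k<N}F_{2,k}h^{2k}+O\bigl(e^{-(3\pi^2-\eta)/h}\bigr)\Bigr].
\]
\item[(c)] $\omega_++\omega_-=8\pi\Theta_2h^{-2}e^{-2\pi^2/h}(1+O(h^2))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{series} to $F_n$ with $c=\pi-\eta$ and $c'=\pi-2\eta$. By the uniqueness in Lemma \ref{cutoff}, the limits $F_{n,k}$ do not depend on $\eta$ or $\Omega$. Since $\beta'c\to2\pi^2$ as $\eta\to0$, the Borel transforms converge for $|\zeta|<2\pi^2$.

For $N=\lfloor\pi^2/h\rfloor$, Stirling's formula shows that the error in Lemma \ref{series} is $\cO(\sigma^2)$. Lemma \ref{omega} gives (b), after renaming $\eta$. With $N=1$ we get $F_2=\Theta_2+O(h^2)$, and hence (c).

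For the extension in (a), take
\[
\Omega=\{0\}\cup\{x:\operatorname{dist}(1/x,[-1/\pi,1/\pi])\ge\eta\}.
\]
The Borel transform of $D_j$ is the entire function $\frac1{2\pi i}\oint D_j(h)e^{\zeta/h}\,dh/h$, taken over the boundary of $\Omega/r_{j+1}$. By \eqref{incr} it is at most
\[
C\exp\bigl(-\beta'r_j+r_{j+1}(|\Re\zeta|/\pi+\eta|\zeta|)\bigr).
\]
The sum over $j$ converges locally uniformly where $|\Re\zeta|/\pi+\eta|\zeta|<\beta'$. These regions exhaust the strip as $\eta\to0$.
\end{proof}

Next we turn to the angle.

\begin{theorem}\label{T2}
The coefficients in \eqref{known} have the following properties.
\begin{enumerate}
\item[(a)] Let $N=\lfloor\pi^2/2h\rfloor$. For every $\eta>0$, as $h\to0^+$,
\[
\theta=\frac\pi{h^2}\,e^{-\pi^2/h}\Bigl[\sum_{k<N}\theta_kh^{2k}+O\bigl(e^{-(\pi^2-\eta)/h}\bigr)\Bigr].
\]
\item[(b)] As $k\to\infty$,
\[
\theta_k=-\frac{\Theta_1^2}{2\pi^5}\,\frac{(2k+2)!}{\pi^{4k}}\,(1+o(1)).
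\]
In particular the series diverges for every $h\ne0$, and its Borel transform has radius of convergence exactly $\pi^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) On $|h|R\le\pi/2-\eta$ we have $G=2+O(R^{-2})$. By \eqref{incr}, both $G$ and
\[
H=\frac{4F_1}{G^2(1+K^2/4)}
\]
satisfy the hypotheses of Lemma \ref{series} with $c=\pi/2-\eta$. From \eqref{angle}, \eqref{incr}, \eqref{G} and Lemma \ref{omega},
\[
\theta=\pi h^{-2}\sigma\bigl(H(h,R_1)+\cO(\sigma)\bigr).
\]
Lemma \ref{series} with fixed $N$ now proves \eqref{known} with $\theta_k=H_k$. This also identifies our $\Theta_1$ with Lazutkin's constant. With $N=\lfloor\pi^2/2h\rfloor$ the error in Lemma \ref{series} is $\cO(\sigma)$, which proves (a).

(b) By \eqref{incr}, each Taylor coefficient of $\rho(a;h,R)$ in $h$ converges as $R\to\infty$, in the supremum norm with weight $e^{\eta|a|}$. Hence
\[
G_k=4\int_0^\infty\lim_{R\to\infty}[h^{2k}]\frac{\rho(a;h,R)}{\cos ha}\,da .
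\]
Let $\Omega$ be the disc of radius $0.9\pi$. For each $a$, write the limit as the value at $R_a=\max(R_0,3a/2)$ plus the increments over unit steps of $R$.

We estimate the increment from $R$ to $R+1$ on the circle $|h|=0.7\pi/(R+1)$, inside which $|ha|<0.47\pi$. It is at most $Ce^{-\beta'R}((R+1)/0.7\pi)^{2k}$. After summation and integration in $a$, the increments contribute $O((2k+1)!\,(0.7\pi\beta')^{-2k})$. The values at $R_a$ for $a\le2R_0/3$ contribute $O(C^k)$.

For $a>2R_0/3$, move the Cauchy contour out to $|h|=0.6\pi/a$. It crosses only the simple poles $h=\pm\pi/2a$. Since $\rho=O(e^{-\beta a})$,
\[
[h^{2k}]\frac{\rho(a;h,R_a)}{\cos ha}=\frac4\pi\Bigl(\frac{2a}\pi\Bigr)^{2k}\rho\Bigl(a;\frac\pi{2a},\frac{3a}2\Bigr)+O\Bigl(e^{-\beta a}\Bigl(\frac a{0.6\pi}\Bigr)^{2k}\Bigr).
\]
For small $\eta$, all the errors together are $O((2k+1)!\,(1.1\pi^2)^{-2k})$. Lemma \ref{tail}, with $hR=3\pi/4$, therefore gives
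\[
G_k\sim\frac{16}\pi\,\frac{\Theta_1}{4\pi}\int_0^\infty\Bigl(\frac{2a}\pi\Bigr)^{2k}a^2e^{-2\pi a}\,da=\frac{\Theta_1}{2\pi^5}\,b_k,\qquad b_k:=\frac{(2k+2)!}{\pi^{4k}} .
\]

We finish with Bender's argument for rapidly growing series \cite{Be}. We have $\sum_{0<j<k}b_jb_{k-j}=O(b_{k-1})$ and $b_{k-1}=o(b_k)$. Write the formal series of $G$ as $2+\Gamma$. By induction $|[h^{2k}]\Gamma^j|\le C^jb_{k-j+1}$ for $j\le k$. So only the linear term matters in $4(2+\Gamma)^{-2}=1-\Gamma+\cdots$, and the coefficients of this series are $-G_k(1+o(1))$. By Theorem \ref{T1}(a), the coefficients of $F_1/(1+K^2/4)$ are $o(b_k)$. Multiplying the two series gives $\theta_k\sim-\Theta_1G_k$.
\end{proof}

\section{Summary and discussion}

We have extended the singular law for the standard map beyond all orders of its prefactor. The angle is determined by its divergent series up to a relative error $e^{-(\pi^2-\eta)/h}$. By Theorem \ref{T2}(b), the terms near $k=\pi^2/2h$ have size $h^{-5/2}e^{-\pi^2/h}$, so the exponent is that of the least term.

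The series of the homoclinic invariant behaves better than that of the angle, since its Borel radius is at least twice as large. The proof shows why. The leading divergence of $\theta_k$ comes from the length of the tangent vector, which enters the angle but is not a symplectic invariant. The better accuracy for $\omega_\pm$ reveals the second exponential term. Since $\Theta_2>0$, we have $|\omega_+|>|\omega_-|$ for all small $h$, with
\[
\frac{|\omega_+|}{|\omega_-|}-1\sim\frac{2\Theta_2}{\Theta_1}\,e^{-\pi^2/h}.
\]

The constants in our error terms are not explicit. We have not proved that the Borel radius $2\pi^2$ in Theorem \ref{T1} is exact; that would require following the profile through the second singularity, at $a=\pi/h$. The double-well map of \cite{K} has not been treated here.

\begin{thebibliography}{99}
\bibitem{K} T. Konishi, Direct measurement of intersection angle of invariant manifolds for area preserving mappings, arXiv:chao-dyn/9911010.
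\bibitem{LST} V. F. Lazutkin, I. G. Schachmannski and M. B. Tabanov, Physica D 40 (1989) 235.
\bibitem{GLS} V. G. Gelfreich, V. F. Lazutkin and N. V. Svanidze, Physica D 71 (1994) 82.
\bibitem{G} V. G. Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, Comm. Math. Phys. 201 (1999) 155.
\bibitem{VC} V. V. Vecheslavov and B. V. Chirikov, High-precision measurement of separatrix splitting in a nonlinear resonance, JETP 87 (1998) 823.
\bibitem{DR} A. Delshams and R. Ram\'{\i}rez-Ros, Singular separatrix splitting and the Melnikov method: an experimental study, Experiment. Math. 8 (1999) 29.
\bibitem{GS} V. Gelfreich and C. Sim\'o, High-precision computations of divergent asymptotic series and homoclinic phenomena, Discrete Contin. Dyn. Syst. B 10 (2008) 511.
\bibitem{Se} H. Sellama, On the distance between separatrices for the discretized pendulum equation, arXiv:0806.2071.
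\bibitem{GSa} V. Gelfreich and D. Sauzin, Borel summation and splitting of separatrices for the H\'enon map, Ann. Inst. Fourier 51 (2001) 513.
\bibitem{MSS} P. Mart\'{\i}n, D. Sauzin and T. M. Seara, Exponentially small splitting of separatrices in the perturbed McMillan map, Discrete Contin. Dyn. Syst. 31 (2011) 301.
\bibitem{BGM} I. Baldom\'a, D. Gil-Rams and P. Mart\'{\i}n, Splitting of separatrices in generalized standard maps, arXiv:2611.19842.
\bibitem{Seth} J. Sethuraman, A constructive definition of Dirichlet priors, Statist. Sinica 4 (1994) 639.
\bibitem{CR} D. M. Cifarelli and E. Regazzini, Distribution functions of means of a Dirichlet process, Ann. Statist. 18 (1990) 429.
\bibitem{VYT} A. M. Vershik, M. Yor and N. V. Tsilevich, Remarks on the Markov--Krein identity and quasi-invariance of the gamma process, J. Math. Sci. 121 (2004) 2303.
\bibitem{R} U. R\"osler, A fixed point theorem for distributions, Stochastic Process. Appl. 42 (1992) 195.
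\bibitem{Be} E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, J. London Math. Soc. (2) 9 (1975) 451.
\end{thebibliography}

\end{document}
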